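\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vd}{\,\mathrm{d}}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\us}{{\underline{s}}}
\newcommand{\Qn}{\bar{Q}^n}
\newcommand{\op}{o_{\PR}(1)}
\newcommand{\convp}{\xrightarrow[n\to\infty]{\mathrm{p}}}
\newcommand{\convsl}{\xrightarrow[n\to\infty]{\mathrm{sl}}}

\title{Efficient estimation of oscillating diffusions\\ with measurable coefficients}
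\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lejay and Pigato proved stable central limit theorems for two estimators of the volatility levels of an Oscillating Brownian Motion. We show that the theorem for their asymptotically unbiased estimator requires no regularity. The regimes may be arbitrary Borel sets. Outside them the diffusion coefficient $\s$ may be any unknown measurable function with $\s^2$ and $\s^{-2}$ locally integrable, and sticky points are allowed. For their other estimator we compute the bias when the regime has locally finitely many boundary points, and we show that the rate $\sqrt n$ is lost when boundary points accumulate. Finally, we prove local asymptotic mixed normality for uniformly elliptic parametric models which are only measurable in space, and we give an efficient estimator for them. In particular, the unbiased estimator of Lejay and Pigato is efficient.
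\end{abstract}

\noindent{\small\emph{Keywords}: Oscillating Brownian Motion, measurable diffusion coefficient, occupation time, local time, time reversal, stable convergence, LAMN.}

\section{Introduction}

A diffusion coefficient which switches with the position of the process is a natural model for motion in a layered medium, or for a price whose volatility depends on its level. This article concerns the estimation of such a coefficient in the equation
\begin{equation}\label{sde}
Y_t=x_0+\int_0^t\s(Y_s)\vd W_s+\int_0^t b_s\vd s
\end{equation}
from the values of $Y$ at the times $0,1/n,\dots,1$. The classical theory of efficient estimation, due to G.~Dohnal \cite{do}, V.~Genon-Catalot and J.~Jacod \cite{gj} and E.~Gobet \cite{go}, asks $\s$ to be differentiable in space.

The simplest model outside this theory is the \emph{Oscillating Brownian Motion} (OBM) of J.~Keilson and J.A.~Wellner \cite{kw}, for which $b=0$, $\s=\s_+$ on $[0,\infty)$ and $\s=\s_-$ on $(-\infty,0)$. A.~Lejay and P.~Pigato \cite{lp} estimate $\s_+^2$ by dividing a discrete bracket, either $[Y^+,Y^+]^n_1$ or $[Y^+,Y]^n_1$, by the fraction of nonnegative observations. For $x_0=0$ they prove that both errors, multiplied by $\sqrt n$, converge stably. The limit is a centered Gaussian mixture for the second estimator. For the first one it is shifted by a multiple of the local time. Their proof goes through the Skew Brownian Motion and rests on two cancellations, which are checked on explicit transition densities. They point out that the cancellation for the occupation time was not available to them for more general discontinuous coefficients.

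We show that both cancellations follow from the reversibility of one-dimensional diffusions, and so do not depend on the form of $\s$. If $G$ is locally Lipschitz and $g=G'$, we prove that
\begin{equation}\label{intro}
\sqrt n\Big([G(Y),Y]^n_1-\frac1n\sum_{i=0}^{n-1}(g\s^2)(Y_{i/n})\Big)
\convsl\sqrt2\int_0^1(g\s^2)(Y_s)\vd\bar B_s
\end{equation}
for an independent Brownian motion $\bar B$, as soon as $\s^2$ and $\s^{-2}$ are locally integrable. Without these conditions either the limit or the process may fail to exist. Taking $g=\ind_A$, we extend the theorem on the second estimator of \cite{lp} to any Borel set $A$ on which $\s$ is constant. The first estimator is less robust: its rate depends on whether the boundary of $A$ is locally finite.

We then consider a uniformly elliptic family $\s_\theta(x)$, smooth in $\theta$ and measurable in $x$. We prove that it is locally asymptotically mixed normal (LAMN). An efficient estimator is obtained from the usual Gaussian contrast, after replacing the value of $\s_\theta^{-2}$ at an observation by its mean between that observation and the next. For the OBM this gives back the second estimator of \cite{lp}.

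The work that followed \cite{lp} deals with isolated singularities. S.~Mazzonetto \cite{ma} obtains rates and limit laws for approximations of the local time of the OBM and of the Skew Brownian Motion. C.Y.~Robert \cite{ro} estimates the size of a single jump of an otherwise $C^1$ coefficient. A.~Anagnostakis and S.~Mazzonetto \cite{am} give consistent estimators of $\s_\pm$ when the threshold is also sticky and skew, and leave the rates open in the sticky case. J.~Brutsche and A.~Rohde \cite{br} estimate the threshold of an OBM at rate $n$. With S.~Hahn \cite{bhr} they allow unknown $\s_\pm$, whose maximum likelihood estimators are shown to be $\sqrt n$-consistent. Our results give central limit theorems for $\s_\pm$ both at a sticky (not skew) threshold and at an unknown threshold. To our knowledge, neither \eqref{intro} nor the LAMN property was known for measurable coefficients.

Several tools are borrowed. The time reversal argument is a form of the forward-backward decomposition of T.J.~Lyons and W.~Zheng \cite{lz}. Time reversal was used in \cite{fps} to construct quadratic covariations of irregular functions of Brownian motion, and by J.~Chorowski \cite{ch} to estimate a volatility of class $H^1$. The spectral treatment of Riemann sums follows R.~Altmeyer and J.~Chorowski \cite{ac}. For the LAMN property we use the exponential weights of \cite{ct}, Glaeser's inequality \cite{gl} and Le~Cam's expansion of the likelihood in quadratic mean.

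\subsection*{Content of the paper}

Section~\ref{model} describes the class of diffusions. The estimators and the limit theorems are in Section~\ref{results}, and all the proofs are in Section~\ref{proofs}.

\subsection*{Notations}

The arrows $\xrightarrow{\mathrm p}$ and $\xrightarrow{\mathrm{sl}}$ stand for convergence in probability and stable convergence in law. We write $|A|$ for the Lebesgue measure of $A$, and $\us=\lfloor ns\rfloor/n$. For processes $Z,Z'$ we put
\[
Z_{i,n}=Z_{i/n},\qquad \Delta_iZ=Z_{i,n}-Z_{i-1,n},\qquad [Z,Z']^n_T=\sum_{1\le i\le nT}\Delta_iZ\,\Delta_iZ'.
\]
Let $I_i$ be the closed interval with endpoints $Y_{i-1,n}$ and $Y_{i,n}$. For Borel functions $f$ and $g$, with $g$ locally bounded and $G$ a primitive of $g$, we set
\begin{gather*}
Q(f)=\int_0^1f(Y_s)\vd s,\qquad \Qn(f)=\frac1n\sum_{i=1}^nf(Y_{i-1,n}),\\
V^n(g)=[G(Y),Y]_1^n=\sum_{i=1}^n|I_i|\int_{I_i}g(x)\vd x .
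\end{gather*}
We write $Q(A)$ for $Q(\ind_A)$, and likewise for $\Qn$ and $V^n$. The constants $c,C>0$ may change from line to line.

\section{Diffusions with a measurable coefficient}\label{model}

Let $\mu$ be a Radon measure on $\R$ which satisfies the following assumption.
\begin{itemize}
\item[(H)] There is a Borel function $\s:\R\to[0,\infty)$ such that $\mathrm dx=\s^2(x)\mu(\mathrm dx)$, and $\s^2$ is locally Lebesgue integrable.
\end{itemize}
Thus $\mu$ has full support and $\s\in L^4_{\rm loc}(\mu)$. Let $\beta$ be a Brownian motion started at $x_0$, with local times $\ell^x_u$, and let $\tau$ be the inverse of $u\mapsto\int\ell_u^x\,\mu(\mathrm dx)$. Then $Y_t=\beta_{\tau_t}$ is the diffusion in natural scale with speed measure $\mu$. It is a continuous local martingale and a strong Markov process, and its semigroup preserves bounded continuous functions \cite[V.47--V.50]{rw}. Its local times $L_t^x=\ell^x_{\tau_t}$ are jointly continuous, and
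\begin{equation}\label{occ}
\int_0^tf(Y_s)\vd s=\int f(x)L_t^x\,\mu(\mathrm dx).
\end{equation}
In particular $\langle Y\rangle_t=\int L_t^x\vd x=\int_0^t\s^2(Y_s)\vd s$. Therefore
\begin{equation}\label{nodrift}
Y_t=x_0+\int_0^t\s(Y_s)\vd W_s,
\end{equation}
where the Brownian motion $W$ is given by $\mathrm dW=\ind_{\s(Y)>0}\,\s(Y)^{-1}\mathrm dY+\ind_{\s(Y)=0}\vd W'$, with $W'$ an independent Brownian motion. We denote the underlying space by $(\Omega,\cF,(\cF_t),\PR)$.

There are two main examples.
\begin{enumerate}[label=(\alph*)]
\item Let $\s>0$ be Borel with $\s^2$ and $\s^{-2}$ locally integrable, and $\mu(\mathrm dx)=\s^{-2}(x)\vd x$. By the Engelbert--Schmidt theorem \cite[Section~5.5]{ks}, $Y$ is the unique solution in law of \eqref{nodrift}.
\item Add any singular Radon measure to this $\mu$, and set $\s=0$ on a Lebesgue null set which carries it. An atom of $\mu$ is a sticky point of $Y$.
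\end{enumerate}
Some statements need the following special case of (a).
\begin{itemize}
\item[(E)] $\mu(\mathrm dx)=\s^{-2}(x)\vd x$, where $\s$ and $1/\s$ are locally bounded.
\end{itemize}

\section{Main results}\label{results}

\subsection{The stable convergence}

A sequence $Z_n$ converges stably on an event $\Omega_0$ to a variable $Z$, defined on an extension of $\Omega$, if $\E[Uh(Z_n)]\to\E[Uh(Z)]$ for every bounded continuous $h$ and every bounded $\cF$-measurable $U$ vanishing outside $\Omega_0$. The same then holds for integrable $U$. If moreover $Z_n'\to Z'$ in probability, then $(Z_n,Z_n')$ converges stably to $(Z,Z')$; see \cite[Section~2.2]{jp}. Below, $\bar B$ is a Brownian motion independent of $\cF$.

\subsection{Estimators for the volatility of a regime}

Everything rests on the following theorem.

\begin{theorem}\label{T1}
Assume \textup{(H)}.
\begin{enumerate}[label=\textup{(\roman*)}]
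\item For every Borel function $f:\R\to\R$ in $L^2_{\rm loc}(\mu)$,
\[
\sqrt n\,\big(\Qn(f)-Q(f)\big)\convp0 .
\]
\item Jointly for any finite family of locally bounded Borel functions $g$,
\[
\sqrt n\,\big(V^n(g)-\Qn(g\s^2)\big)\convsl\sqrt2\int_0^1(g\s^2)(Y_s)\vd\bar B_s .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For equation \eqref{nodrift} with $\s>0$, the hypothesis cannot be weakened if the theorem is to hold for all $x_0$. Local integrability of $\s^{-2}$ is necessary for a solution to exist from every point \cite[Section~5.5]{ks}. For $g=1$ the conditional variance of the limit is $2\int\s^2(x)L_1^x\vd x$, which is infinite when $\s^2$ is not integrable near $x_0$.
\end{remark}

We call \emph{regime} a Borel set $A$ on which $\s$ equals a constant $\s_A>0$. We define two estimators of $\s_A$ by
\[
(m^n_A)^2=\frac{V^n(A)}{\Qn(A)}=\frac{\sum_{i}|I_i\cap A|\,|I_i|}{\Qn(A)},
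\qquad
(\hat\s^n_A)^2=\frac{\sum_i|I_i\cap A|^2}{\Qn(A)},
\]
with the value $0$ when $\Qn(A)=0$. They use no information on $\s$ outside $A$. For $A=[0,\infty)$ the numerators are $[Y^+,Y]_1^n$ and $[Y^+,Y^+]_1^n$. These are then the estimators of \cite{lp}, up to a change of at most $1/n$ in the denominator.

\begin{theorem}\label{T2}
Assume \textup{(H)} and let $A_1,\dots,A_d$ be disjoint regimes. On the event where $Q(A_j)>0$ for all $j$,
\begin{equation}\label{clt}
\sqrt n\,\Big((m^n_{A_j})^2-\s_{A_j}^2\Big)_{j\le d}\convsl
\Big(\frac{\sqrt2\,\s_{A_j}^2}{Q(A_j)}\int_0^1\ind_{A_j}(Y_s)\vd\bar B_s\Big)_{j\le d}.
\end{equation}
On the same event, the vector with entries $(n\Qn(A_j)/2)^{1/2}\big((m^n_{A_j})^2/\s_{A_j}^2-1\big)$ converges stably to a standard Gaussian vector independent of $\cF$.
\end{theorem}

The behavior of $\hat\s^n_A$ is governed by the \emph{essential boundary} $\partial A$. This is the closed set of points whose neighborhoods all meet both $A$ and $\R\setminus A$ in positive Lebesgue measure.

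\begin{theorem}\label{T3}
Assume \textup{(E)} and let $A$ be a regime.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\partial A$ is locally finite and that $\s$ has one-sided limits $\s(a\pm)$ at each $a\in\partial A$. Then, on $\{Q(A)>0\}$,
\[
\sqrt n\,\big((\hat\s_A^n)^2-(m_A^n)^2\big)\convp
-\frac{2\sqrt2}{3\sqrt\pi\,Q(A)}\sum_{a\in\partial A}\frac{\s(a-)\s(a+)}{\s(a-)+\s(a+)}\,L_1^a .
\]
Hence, for such regimes, \eqref{clt} holds for $\hat\s^n$ with this bias added to the limit.
\item Suppose that a compact interval $J$ contains infinitely many points of $\partial A$. Then, on $\{\min_{x\in J}L_1^x>0\}$,
\[
\sqrt n\,\big((\hat\s_A^n)^2-\s_A^2\big)\convp-\infty .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For the OBM started at $0$ and the two half-lines, Theorems~\ref{T2} and \ref{T3}(i) give the stable limits in \cite[Theorems~3.5 and~3.1]{lp}. If the threshold is made sticky, Theorem~\ref{T2} applies to the two open half-lines. For a medium with infinitely many layers, take $x_0=0$, $A=\bigcup_{k\ge0}[2^{-2k-1},2^{-2k}]$, and $\s$ constant on $A$ and on its complement. As $L_1^0>0$ a.s., $m^n_A$ satisfies \eqref{clt} on all of $\Omega$, while the normalized error of $\hat\s_A^n$ tends to $-\infty$.
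\end{remark}

The thresholds need not be known exactly.

\begin{corollary}\label{C1}
Assume \textup{(E)} and suppose that the $A_j$ are intervals. Theorem~\ref{T2} remains true if, in the estimators, each finite endpoint $a$ is replaced by a random variable $a_n$ such that $\sqrt n(a_n-a)\to0$ in probability on the event considered there.
\end{corollary}

For an OBM whose threshold $a$ and levels $\s_\pm$ are all unknown, it is proved in \cite{bhr} that the maximum likelihood estimator of $a$ has an error $O_\PR(1/n)$ on $\{L_1^a>0\}$. It can therefore serve as $a_n$.

\subsection{A generalization to diffusions with drift}

\begin{corollary}\label{C2}
Theorems~\ref{T1}, \ref{T2} and \ref{T3} remain true when $Y$ is replaced by any continuous process $\xi$ whose law on $[0,1]$ is absolutely continuous with respect to that of $Y$. In example \textup{(a)}, this covers every solution of $\mathrm d\xi_t=b_t\vd t+\s(\xi_t)\vd W_t$, $\xi_0=x_0$, with $b$ progressively measurable and $\int_0^1b_t^2\s^{-2}(\xi_t)\vd t<\infty$ a.s.
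\end{corollary}

\subsection{Parametric models and efficiency}

Let $\Theta\subset\R^d$ be compact and convex, and let $\theta_0$ be an interior point. We assume the following.
\begin{itemize}
\item[(P)] The function $v_\theta(x)=\log\s^2_\theta(x)$ is Borel in $x$ and $C^3$ in $\theta$. It is bounded on $\Theta\times\R$, and so are its derivatives in $\theta$ up to order three. The function $b:\R\to\R$ is bounded and Borel.
\end{itemize}
Let $\PR_\theta$ be the law of the solution of $\mathrm dY_t=b(Y_t)\vd t+\s_\theta(Y_t)\vd W_t$, $Y_0=x_0$. Let $p_\theta^n$ be the Lebesgue density of $(Y_{1,n},\dots,Y_{n,n})$ under $\PR_\theta$, evaluated at the observations. We define $\hat\theta^n$ as a measurable minimizer over $\Theta$ of the contrast
\[
U^n(\theta)=V^n(\s_\theta^{-2})+\Qn(\log\s_\theta^2),
\]
which does not involve $b$. With $\dot v=\nabla_\theta v_\theta|_{\theta=\theta_0}$, we set
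\[
\Gamma=\tfrac12Q(\dot v\dot v^\top),\qquad
Z^n=-\tfrac12\sqrt n\,\nabla U^n(\theta_0)=\tfrac12\sqrt n\,\big(V^n(\dot v\s_{\theta_0}^{-2})-\Qn(\dot v)\big).
\]
Let $\Omega_0$ be the event on which the path identifies the parameter, in the sense that $\Gamma$ is invertible and $Q(|v_\theta-v_{\theta_0}|)>0$ for all $\theta\ne\theta_0$.

\begin{theorem}\label{T4}
Assume \textup{(P)} and let $\mathcal N$ be a standard Gaussian vector independent of $Y$. The following holds under $\PR_{\theta_0}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \textup{(LAMN)} $Z^n$ converges stably to $\Gamma^{1/2}\mathcal N$ and, whenever $u_n\to u$ in $\R^d$,
\[
\log\frac{p^n_{\theta_0+u_n/\sqrt n}}{p^n_{\theta_0}}=u^\top Z^n-\frac12u^\top\Gamma u+\op .
\]
\item On $\Omega_0$,
\[
\sqrt n\,(\hat\theta^n-\theta_0)=\Gamma^{-1}Z^n+\op\convsl\Gamma^{-1/2}\mathcal N .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
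Suppose that $\PR_{\theta_0}(\Omega_0)=1$. Let $\phi\ge0$ be a bounded, continuous, even loss function with convex sublevel sets. By (i) and the minimax theorem for LAMN models (\cite{je}, \cite[Chapter~7]{ho}), every $\sqrt n$-consistent estimator $T_n$ satisfies
\[
\lim_{r\to\infty}\liminf_{n\to\infty}\sup_{|u|\le r}\E_{\theta_0+u/\sqrt n}\,\phi\big(\sqrt n(T_n-\theta_0)-u\big)\ge\E_{\theta_0}\,\phi(\Gamma^{-1/2}\mathcal N),
\]
with equality for estimators having the expansion in (ii). So $\hat\theta^n$ is efficient.

For the OBM started at $0$ and $\theta=(\s_+^2,\s_-^2)$, the event $\Omega_0$ is almost sure. The contrast is the sum of $V^n(A)/\s_A^2+\Qn(A)\log\s_A^2$ over the two half-lines $A$, and each term is minimal at $\s_A=m_A^n$. The estimator $m^n$ of \cite{lp} is therefore efficient.
\end{remark}

\section{Proofs of the convergence theorems}\label{proofs}

We first bound the errors in Theorem~\ref{T1} by norms of $f$ and $g$ which involve no derivative. The bounds are proved for a stationary process on a circle and then transferred to a fixed starting point. They reduce Theorem~\ref{T1}(ii) to smooth $g$. Theorems~\ref{T3} and \ref{T4} also need estimates on transition densities, which are in Section~\ref{secdens}.

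\subsection{Reduction to the circle and approximation results}\label{secloc}

Fix $K>|x_0|+1$. Replace $\mu,\s,f,g$ by the $2K$-periodic extensions of their restrictions to $[-K,K)$, and keep $\beta$ and $W'$. This preserves (H) and (E). It does not change $Y$ and $W$ over $[0,1]$ on the event $\Omega_K=\{\sup_{t\le1}|Y_t|<K\}$, and $\PR(\Omega_K)\to1$ as $K\to\infty$. It is thus enough to prove each convergence, in probability or stable, on $\Omega_K$ in the periodic case. In Sections~\ref{secloc}--\ref{seccov} the measure $\mu$ and the functions $\s,f,g$ are periodic. Constants may depend on $K$ and $\mu$, but not on $f$, $g$ or $n$.

The projection of $Y$ on $\mathbb T=\R/2K\mathbb Z$ is a time change of the Brownian motion on $\mathbb T$. By \cite[Theorem~6.2.1]{fot}, its semigroup $(P_t)$ is self-adjoint on $L^2(\mathbb T,\mu)$, with Dirichlet form $\frac12\int_{\mathbb T}(u')^2\vd x$ on $H^1(\mathbb T)$. We write $\|\cdot\|_p$ for the norm of $L^p(\mathbb T,\mu)$ and $(\cdot,\cdot)$ for the scalar product. Under the finite measure $\PR_\mu=\int_{[-K,K)}\PR_x\,\mu(\mathrm dx)$ the projection is stationary and reversible. A continuous path is determined by its projection up to a shift in $2K\mathbb Z$. So a functional of $(Y_t)_{t\le T}$ which is invariant under these shifts keeps its law under $\PR_\mu$ when the path is reversed.

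\begin{lemma}\label{Ldens}
For $0<t\le1$, we have $\E|f(Y_t)|\le Ct^{-2/3}\|f\|_1$. Consequently
\begin{equation}\label{L1}
\E\,Q(|f|)\le C\|f\|_1,\qquad \E\,\Qn(|f|)\le C\|f\|_1+|f(x_0)|/n,
\end{equation}
and, if $1\le p<\infty$ and $\|f\|_p<\infty$,
\begin{equation}\label{freeze}
\E\int_0^1|f(Y_s)-f(Y_\us)|^p\vd s\xrightarrow[n\to\infty]{}0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $f$ be continuous and $u=P_tf$. Then $u$ is continuous, $\|u\|_2\le\|f\|_2$, and $\int_{\mathbb T}(u')^2\vd x\le\|f\|_2^2/t$ by the spectral theorem. An interval $J$ of length $r\le1$ satisfies $r=\int_J\s^2\vd\mu\le\mu(J)^{1/2}\|\s^2\|_2$. Hence, for $x\in J$,
\[
|u(x)|\le\inf_J|u|+\int_J|u'(y)|\vd y\le C\big(r^{-1}+\sqrt{r/t}\big)\|f\|_2 .
\]
The choice $r=t^{1/3}$ gives $\sup|P_tf|\le Ct^{-1/3}\|f\|_2$. By duality $\|P_tf\|_2\le Ct^{-1/3}\|f\|_1$, and by the semigroup property $\sup|P_tf|\le Ct^{-2/3}\|f\|_1$. So the law of the projection of $Y_t$ is at most $Ct^{-2/3}\mu$. This proves the first claim, and \eqref{L1} follows.

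The convergence \eqref{freeze} is clear for continuous $f$. By \eqref{L1}, the upper limit of its left side is at most $C\|f\|_p^p$. We conclude by density.
\end{proof}

\begin{lemma}\label{Ltrans}
Let $e_i=e\big((Y_{(i-1)/n+s})_{s\le1/n}\big)$, where the functional $e$ is invariant under shifts in $2K\mathbb Z$. If $\E_\mu(e_1+\dots+e_k)^2\le\eta^2k/n$ for all $k\le n$, then $\E(e_2+\dots+e_n)^2\le C\eta^2$.
\end{lemma}

\begin{proof}
Cut the sum into the blocks $2^j<i\le2^{j+1}\wedge n$, for the integers $j\ge0$ such that $t_j=2^j/n<1$. Block $j$ has $k\le2^j$ terms. Apply the Markov property at $t_j$, and Lemma~\ref{Ldens} to $x\mapsto\E_x(e_1+\dots+e_k)^2$. The second moment of the block is at most $Ct_j^{-2/3}\eta^2t_j$. The norms of the blocks in $L^2(\PR)$ therefore add up to at most $C\eta\sum_jt_j^{1/6}\le C\eta$.
\end{proof}

The first time step is treated separately. By Lemma~\ref{Ldens} applied to $f^2$,
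\begin{equation}\label{first}
\sqrt n\,\E\int_0^{1/n}|f(Y_s)|\vd s\le C\sqrt n\,\|f\|_2\int_0^{1/n}s^{-1/3}\vd s\le Cn^{-1/6}\|f\|_2 .
\end{equation}

\subsection{Approximation of occupation times}

\begin{lemma}\label{Locc}
If $\|f\|_2<\infty$, then
\[
\sqrt n\,\E|\Qn(f)-Q(f)|\le C(f,f-P_{1/n}f)^{1/2}+Cn^{-1/6}\|f\|_2+n^{-1/2}|f(x_0)| .
\]
\end{lemma}

\begin{proof}
Let $e_i=\sqrt n\int_{(i-1)/n}^{i/n}(f(Y_s)-f(Y_{i-1,n}))\vd s$. By the spectral theorem, there is a finite positive measure $\nu$ on $[0,\infty)$ such that $\E_\mu[f(Y_s)f(Y_t)]=\int e^{-\lambda|t-s|}\nu(\mathrm d\lambda)$. For $i<j$ this gives
\[
\E_\mu[e_ie_j]=n\int e^{-\lambda(j-i)/n}\Big(\int_0^{1/n}(e^{\lambda s}-1)\vd s\Big)\Big(\int_0^{1/n}(e^{-\lambda t}-1)\vd t\Big)\nu(\mathrm d\lambda)\le0 .
\]
By the Cauchy--Schwarz inequality,
\[
\E_\mu e_i^2\le2\int_0^{1/n}(f,f-P_sf)\vd s\le\frac2n(f,f-P_{1/n}f).
\]
So Lemma~\ref{Ltrans} applies with $\eta^2=2(f,f-P_{1/n}f)$. The term $e_1$ is bounded with \eqref{first}.
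\end{proof}

\subsection{Scaled quadratic covariation and time reversal}\label{seccov}

Let $T=k/n\le 1$. For martingales $M=\int\alpha\vd W$ and $M'=\int\alpha'\vd W$, put
\[
D_T^n(\alpha,\alpha')=\sqrt n\,\big([M,M']_T^n-\langle M,M'\rangle_T\big).
\]
This is bilinear in $(\alpha,\alpha')$, and
\begin{equation}\label{bdg}
\E\,D_T^n(\alpha,\alpha')^2\le C\Big(\E\int_0^T\alpha_s^4\vd s\Big)^{1/2}\Big(\E\int_0^T(\alpha'_s)^4\vd s\Big)^{1/2}.
\end{equation}
Indeed, when the right side is finite, $D^n_T$ is a sum of $k$ martingale differences. By the Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities, each of them satisfies \eqref{bdg} with the integrals taken over its own time step. We add these bounds using the Cauchy--Schwarz inequality again. The same holds under $\PR_\mu$.

The next lemma is the key estimate.

\begin{lemma}\label{Lkey}
For every bounded Borel function $g$,
\[
\sqrt n\,\E|V^n(g)-Q(g\s^2)|\le C\|g\s\|_4+Cn^{-1/6}\sup|g| .
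\]
\end{lemma}

\begin{proof}
Let $X_T=\sqrt n\big([G(Y),Y]^n_T-\int_0^T(g\s^2)(Y_s)\vd s\big)$. Suppose first that $g$ is smooth, and put $N_t=\frac12\int_0^t(g'\s^2)(Y_s)\vd s$. It\^o's formula gives
\begin{equation}\label{ito}
X_T-\sqrt n\,[N,Y]_T^n=D^n_T\big((g\s)(Y),\s(Y)\big).
\end{equation}
Both $X_T$ and $[N,Y]_T^n$ are functionals of the path, invariant under shifts in $2K\mathbb Z$. Reverse the path on $[0,T]$. The increments of $Y$ and of $G(Y)$ change sign, and those of $N$ do not. Thus $X_T$ is unchanged, while $[N,Y]_T^n$ changes sign. It follows that $X_T-\sqrt n[N,Y]_T^n$ and $X_T+\sqrt n[N,Y]_T^n$ have the same law under $\PR_\mu$. Since $X_T$ is their average, \eqref{ito} and \eqref{bdg} yield
\begin{equation}\label{stat}
\E_\mu X_T^2\le CT\,\|g\s\|_4^2\,\|\s\|_4^2 .
\end{equation}

Now let $g$ be bounded and Borel. Its mollifications $g_j$ are uniformly bounded and converge to $g$ Lebesgue almost everywhere. By (H) and dominated convergence,
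\begin{equation}\label{moll}
\|(g_j-g)\s\|_4^4=\int_{\mathbb T}|g_j-g|^4\s^2\vd x\to0,\qquad
\|(g_j-g)\s^2\|_2^2=\int_{\mathbb T}|g_j-g|^2\s^2\vd x\to0 .
\end{equation}
For fixed $n$, the brackets in $X_T$ converge pathwise and the time integrals converge in $L^2(\PR_\mu)$. So \eqref{stat} holds for $g$ by Fatou's lemma.

Lemma~\ref{Ltrans} now bounds the contribution of the steps $i\ge2$. For the first step we use $|\Delta_1G(Y)\Delta_1Y|\le\sup|g|\,(\Delta_1Y)^2$, It\^o's isometry, and \eqref{first} with $f=\s^2$.
\end{proof}

We set
\[
S^n(f)=\frac1{\sqrt n}\sum_{i=1}^nf(Y_{i-1,n})\big(n(\Delta_iW)^2-1\big).
\]
By \eqref{L1},
\begin{equation}\label{Sbound}
\limsup_n\E\,S^n(f)^2=2\limsup_n\E\,\Qn(f^2)\le C\|f\|_2^2 .
\end{equation}

\begin{lemma}\label{Lexp}
For every bounded Borel function $g$,
\[
r^n(g):=\sqrt n\,\big(V^n(g)-Q(g\s^2)\big)-S^n(g\s^2)\xrightarrow[n\to\infty]{}0\quad\text{in }L^1(\PR).
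\]
\end{lemma}

\begin{proof}
The map $r^n$ is linear, and $\limsup_n\E|r^n(g)|\le C\|g\s\|_4+C\|g\s^2\|_2$ by Lemma~\ref{Lkey} and \eqref{Sbound}. In view of \eqref{moll}, we may assume that $g$ is smooth and use \eqref{ito} with $T=1$.

Observe that $S^n(g\s^2)=D_1^n(\alpha,\alpha')$ for $\alpha_s=(g\s)(Y_\us)$ and $\alpha'_s=\s(Y_\us)$. By bilinearity, \eqref{bdg} and \eqref{freeze} with $p=4$, its difference with the right side of \eqref{ito} tends to $0$ in $L^2(\PR)$.

It remains to treat $\sqrt n[N,Y]_1^n$. The function $h=g'\s^2/2$ is in $L^2(\mathbb T,\mu)$. For a continuous periodic $\tilde h$, let $\tilde N_t=\int_0^t\tilde h(Y_\us)\vd s$. Then $\sqrt n[\tilde N,Y]_1^n=n^{-1/2}\int_0^1\tilde h(Y_\us)\vd Y_s$ tends to $0$ in $L^2(\PR)$. By the Cauchy--Schwarz inequality,
\[
\sqrt n\,\E\big|[N-\tilde N,Y]_1^n\big|\le\Big(\E\int_0^1|h(Y_s)-\tilde h(Y_\us)|^2\vd s\Big)^{1/2}\big(\E\,Q(\s^2)\big)^{1/2}.
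\]
The upper limit of the right side is at most $C\|h-\tilde h\|_2$, which can be made arbitrarily small.
\end{proof}

\subsection{Transition densities}\label{secdens}

We need to differentiate transition densities with respect to measurable coefficients. We do so by allowing complex coefficients. Given $\Lambda\ge1$ and $\delta>0$, let $\cK$ be the set of pairs $(\rho,\gamma)$ of complex Borel functions on $\R$ such that
\[
\Lambda^{-1}\le|\rho|\le\Lambda,\qquad|\arg\rho|\le\pi/8,\qquad|\gamma|\le\delta .
\]
In this subsection the spaces $L^p$ refer to the Lebesgue measure on $\R$.

\begin{lemma}\label{Lq}
There are $\delta,c,C>0$, depending only on $\Lambda$, and functions $q_{\rho,\gamma}:\R\to\mathbb C$ indexed by $\cK$, with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|q_{\rho,\gamma}(z)|\le Ce^{-c|z|}$.
\item If $w\mapsto(\rho_w,\gamma_w)\in\cK$ is holomorphic for the uniform norm, then $w\mapsto q_{\rho_w,\gamma_w}(z)$ is holomorphic for every $z$.
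\item If $(\rho_k,\gamma_k)\in\cK$ converges in $L^1_{\rm loc}$ to $(\rho,\gamma)\in\cK$, then $q_{\rho_k,\gamma_k}\to q_{\rho,\gamma}$ in $L^1$.
\item If $\rho$ and $\gamma$ are real, then $q_{\rho,\gamma}$ is the density of $X_1$, where
\[
\mathrm dX_t=(\gamma/\rho)(X_t)\vd t+\rho^{-1/2}(X_t)\vd W_t,\qquad X_0=0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma=\{\lambda\in\mathbb C:|\lambda|\ge1,\ |\arg\lambda|\le5\pi/8\}$. For $\lambda\in\Sigma$ and $u,\phi\in H^1(\R)$, set
\[
a_\lambda(u,\phi)=\int\Big(\tfrac12u'\bar\phi'-\gamma u'\bar\phi+\lambda\rho u\bar\phi\Big)\mathrm dx,
\qquad\|u\|_\lambda^2=\|u'\|_{L^2}^2+|\lambda|\,\|u\|_{L^2}^2 .
\]
Recall that $\sup|u|\le|\lambda|^{-1/4}\|u\|_\lambda$. The number $1$ and all the values of $\lambda\rho$ lie in one sector of opening $3\pi/4$. Projecting on its bisector, we get $|a_\lambda(u,u)|\ge c\|u\|_\lambda^2$ when $\gamma=0$. The term with $\gamma$ is at most $\delta\|u\|^2_\lambda$, so this lower bound holds on $\cK$ for small $\delta$. By the Lax--Milgram lemma, for each $z$ there is a unique $R_{\lambda,z}\in H^1$ such that $a_\lambda(R_{\lambda,z},\phi)=\bar\phi(z)$ for all $\phi$.

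Let $\psi(x)=\ve|\lambda|^{1/2}\min(|x-z|,l)$ with $\ve\le1$ and $l>0$, and let $u=e^\psi R_{\lambda,z}$. Then $a_\lambda(e^{-\psi}u,e^\psi u)=\bar u(z)$. Expanding the derivatives shows that
\[
|a_\lambda(e^{-\psi}u,e^\psi u)-a_\lambda(u,u)|\le C\ve\|u\|_\lambda^2 .
\]
For small $\ve$ we obtain $\|u\|_\lambda^2\le C|u(z)|\le C|\lambda|^{-1/4}\|u\|_\lambda$, and so $\sup|u|\le C|\lambda|^{-1/2}$. Letting $l\to\infty$,
\begin{equation}\label{green}
|R_{\lambda,z}(0)|\le C|\lambda|^{-1/2}\exp(-\ve|\lambda|^{1/2}|z|).
\end{equation}
With the boundary of $\Sigma$ oriented upwards, we define
\[
q_{\rho,\gamma}(z)=\frac{\rho(z)}{2\pi\mathrm i}\int_{\partial\Sigma}e^\lambda R_{\lambda,z}(0)\vd\lambda .
\]
As $e^\lambda$ decays exponentially along $\partial\Sigma$, (a) follows from \eqref{green}.

The isomorphism $H^1\to H^{-1}$ defined by $a_\lambda$ is affine in $(\lambda\rho,\gamma)$. Its inverse is therefore holomorphic in $w$ and in $\lambda$. Together with \eqref{green}, this gives (b).

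For (c), let $a^k_\lambda$ and $R^k_{\lambda,z}$ correspond to $(\rho_k,\gamma_k)$. From $a_\lambda^k(R^k_{\lambda,z}-R_{\lambda,z},\phi)=(a_\lambda-a_\lambda^k)(R_{\lambda,z},\phi)$ we get
\[
\|R^k_{\lambda,z}-R_{\lambda,z}\|_\lambda\le C\|(\gamma_k-\gamma)R_{\lambda,z}'\|_{L^2}+C|\lambda|^{1/2}\|(\rho_k-\rho)R_{\lambda,z}\|_{L^2}.
\]
This tends to $0$, because the coefficients are bounded and converge locally in measure. We conclude by dominated convergence in $\lambda$ and then in $z$.

For (d), let $f$ be continuous with compact support and $u_\lambda=\int R_{\lambda,z}\,\rho(z)f(z)\vd z$. Then $\lambda\rho u_\lambda-\frac12u_\lambda''-\gamma u_\lambda'=\rho f$, so $u_\lambda\in H^2$, and $u_\lambda,u_\lambda',u_\lambda''$ are bounded. For real $\lambda\ge1$, the It\^o--Tanaka formula gives
\[
u_\lambda(0)=\int_0^\infty e^{-\lambda t}\,\E f(X_t)\vd t .
\]
The function $\lambda\mapsto u_\lambda(0)$ is holomorphic near $\Sigma$, and it is $O(1/|\lambda|)$ on $\Sigma$ by \eqref{green}. By the theorems of Fubini and Cauchy, the continuous function $F(t)=(2\pi\mathrm i)^{-1}\int_{\partial\Sigma}e^{\lambda t}u_\lambda(0)\vd\lambda$, $t>0$, has Laplace transform $u_s(0)$ at every $s>1$. Hence $\E f(X_1)=F(1)=\int fq_{\rho,\gamma}\vd z$.
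\end{proof}

When $\s$ and $1/\s$ are bounded, (a), (d) and diffusive scaling show that the solution of \eqref{nodrift} satisfies
\begin{equation}\label{heat}
\PR_x(Y_t\in\mathrm dy)\le Ct^{-1/2}e^{-c|y-x|/\sqrt t}\vd y .
\end{equation}

\subsection{Approximation of local time}

Here we assume (E) and that $\s$ is $2K$-periodic, so that \eqref{heat} holds.

\begin{lemma}\label{Lcross}
Let $a_n\in[-K,K]$, and let $F_n$ be Borel functions such that
\[
0\le F_n(x,y)\le(1+n|x-y|^2)\,\ind(x\wedge y\le a_n\le x\vee y).
\]
Put $H_n(x)=\E_xF_n(x,Y_{1/n})$ and $\kappa_n=\sqrt n\int_\R H_n\vd\mu$. Then, on $\Omega_K$,
\[
\frac1{\sqrt n}\sum_{i=1}^nF_n(Y_{i-1,n},Y_{i,n})-\kappa_nL_1^{a_n}\convp0 .
\]
\end{lemma}

\begin{proof}
By \eqref{heat}, both $H_n(x)$ and $\E_xF_n(x,Y_{1/n})^2$ are at most $h_n(x)=Ce^{-c\sqrt n|x-a_n|}$. The difference between the normalized sum and $\sqrt n\,\Qn(H_n)$ is a sum of martingale differences. Its variance is at most $\E\,\Qn(h_n)$, which is $O(n^{-1/2})$ by \eqref{heat}.

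Next apply Lemma~\ref{Locc} to the periodic function $f$ equal to $H_n$ on $[-K,K)$. Since $(f,f-P_{1/n}f)\le\|f\|_2^2=O(n^{-1/2})$, we get $\sqrt n(\Qn(H_n)-Q(H_n))\to0$ in probability on $\Omega_K$. Finally, by \eqref{occ},
\[
|\sqrt n\,Q(H_n)-\kappa_nL_1^{a_n}|\le C\sqrt n\int h_n(x)\,|L_1^x-L_1^{a_n}|\vd x .
\]
This tends to $0$ a.s., because $x\mapsto L_1^x$ is bounded and uniformly continuous.
\end{proof}

\subsection{Proof of the results on regimes}

\begin{proof}[Proof of Theorem~\ref{T1}]
We are reduced to the periodic case. Part (i) follows from Lemma~\ref{Locc} and the strong continuity of $(P_t)$ on $L^2(\mathbb T,\mu)$. By (i) and Lemma~\ref{Lexp},
\begin{equation}\label{expansion}
\sqrt n\,\big(V^n(g)-\Qn(g\s^2)\big)=S^n(g\s^2)+\op .
\end{equation}
It remains to show that $S^n(f)$ converges stably to $\sqrt2\int_0^1f(Y_s)\vd\bar B_s$ when $\|f\|_2<\infty$.

By \eqref{Sbound} and \eqref{L1}, we may assume that $f$ is continuous. The summands of $S^n(f)$ are martingale differences. The sum of their conditional variances up to time $t$ tends to $2\int_0^tf^2(Y_s)\vd s$, and the sum of their conditional fourth moments is $O(1/n)$. They are conditionally orthogonal to $\Delta_iW$ by parity. Being stochastic integrals with respect to $W$, they are also conditionally orthogonal to the increments of any bounded martingale orthogonal to $W$. These are the hypotheses of Jacod's stable limit theorem \cite[Theorem~2.2.15]{jp}, which gives the claim. Joint convergence follows from linearity in $g$.
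\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Apply Theorem~\ref{T1}(ii) to $g=\ind_{A_j}$, for which $g\s^2=\s_{A_j}^2\ind_{A_j}$. Then divide by $\Qn(A_j)$, which converges in probability to $Q(A_j)$. For the last claim, note that, given $\cF$, the integrals $\int_0^1\ind_{A_j}(Y_s)\vd\bar B_s$ are independent centered Gaussian variables with variances $Q(A_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
We have $(m_A^n)^2-(\hat\s_A^n)^2=B^n/\Qn(A)$ when $\Qn(A)>0$, where
\[
B^n=\sum_{i=1}^n|I_i\cap A|\,|I_i\setminus A| .
\]
We study $B^n$ on $\Omega_K$, with $\s$ periodic.

(i) The function $\ind_A$ is a.e.\ constant between consecutive points of $\partial A$, and it changes value at each of them. For large $n$, no $I_i$ contains two such points. Then
\[
\sqrt n\,B^n=\sum_{a\in\partial A,\ |a|<K}\frac1{\sqrt n}\sum_{i=1}^nF_n^a(Y_{i-1,n},Y_{i,n}),
\qquad F_n^a(x,y)=n\big((x-a)(y-a)\big)^-,
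\]
where $t^-=\max(-t,0)$. Lemma~\ref{Lcross} applies to each $F_n^a$. By scaling,
\[
\kappa_n=\int\s^{-2}(a+x/\sqrt n)\,\E\big[(xX_1^{n,x})^-\big]\vd x,
\]
where $X^{n,x}$ is the driftless diffusion started at $x$ with coefficient $\s(a+\cdot/\sqrt n)$. This coefficient converges a.e.\ to that of the OBM with $\s_\pm=\s(a\pm)$. By Lemma~\ref{Lq} and dominated convergence, $\kappa_n$ tends to the same integral for this OBM.

Let $\varphi$ be the standard Gaussian density. For $x>0>y$, the transition density of the OBM at time $1$ is
\[
\frac{2\s_+}{\s_-(\s_++\s_-)}\,\varphi\Big(\frac x{\s_+}-\frac y{\s_-}\Big),
\]
and the roles of $\s_\pm$ are exchanged for $x<0<y$; see \cite{kw}. Therefore
\[
\lim_n\kappa_n=\frac{4\s_+\s_-}{\s_++\s_-}\int_0^\infty\!\!\int_0^\infty st\,\varphi(s+t)\vd s\vd t
=\frac{4\s_+\s_-}{\s_++\s_-}\int_0^\infty\frac{r^3}6\varphi(r)\vd r
=\frac{2\sqrt2}{3\sqrt\pi}\,\frac{\s_+\s_-}{\s_++\s_-}.
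\]
This proves (i).

(ii) Take $K$ so large that $J\subset(-K,K)$, and fix an integer $k$. Choose $k$ disjoint open subintervals of $J$ which meet $\partial A$. Each contains a density point of $A$ and a density point of its complement. For large $n$, the intermediate value theorem gives a point $a_{j,n}$ between these two such that $A$ fills exactly half of
\[
J_{j,n}=[a_{j,n}-n^{-1/2},\,a_{j,n}+n^{-1/2}],\qquad j=1,\dots,k .
\]
These intervals are disjoint for large $n$. If $I_i$ contains $l$ of them, then $|I_i\cap A|\,|I_i\setminus A|\ge l^2/n\ge l/n$. By Lemma~\ref{Lcross},
\[
\sqrt n\,B^n\ge\sum_{j=1}^k\frac1{\sqrt n}\sum_{i=1}^n\ind(J_{j,n}\subset I_i)=\sum_{j=1}^k\kappa_{j,n}L_1^{a_{j,n}}+\op .
\]

We claim that $\kappa_{j,n}\ge\kappa$ for some $\kappa>0$ independent of $j$, $n$ and $k$. Under $\PR_x$, the variable $M=\sqrt n(Y_{1/n}-x)$ is the terminal value of a continuous martingale whose total bracket lies between $c_1=\inf\s^2$ and $c_2=\sup\s^2$. So $\E_xe^{tM}\ge e^{c_1t^2/2}$ and $\E_xe^{2tM}\le e^{2c_2t^2}$. Choose $t>0$ with $e^{c_1t^2/2}\ge2e^{3t}$. The Paley--Zygmund inequality for $e^{tM}$ gives $\PR_x(M\ge3)\ge c$, uniformly in $x$ and $n$. Integrating over $x\in[a_{j,n}-2n^{-1/2},a_{j,n}-n^{-1/2}]$ proves the claim.

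Thus $\sqrt nB^n\ge k\kappa\min_JL_1^x+\op$ for every $k$, and $\sqrt nB^n\to\infty$ in probability on $\{\min_JL_1^x>0\}$. On this event $Q(A)>0$ by \eqref{occ}, so $\sqrt n((m_A^n)^2-\s_A^2)$ is tight by Theorem~\ref{T2}. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C1}]
Fix $\eta>0$ and let $J_n$ be the set of points within $\eta/\sqrt n$ of a finite endpoint. The functionals $V^n$ and $\Qn$ are linear and positive. So, on the event considered and up to a set of vanishing probability, moving the endpoints changes $V^n(A_j)$ by at most $V^n(J_n)$, and $\Qn(A_j)$ by at most $\Qn(J_n)$. After the reduction of Section~\ref{secloc}, Lemma~\ref{Lkey} and \eqref{L1} give
\[
\limsup_n\sqrt n\,\E\big[V^n(J_n)+\Qn(J_n)\big]\le C\eta .
\]
Since $\eta$ is arbitrary, both changes are $o_\PR(n^{-1/2})$.
\end{proof}

\subsection{Proof of Corollary~\ref{C2}: changing the measure}

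As in \cite{lp}, we use that stable convergence survives an absolutely continuous change of measure. All the statistics in the three theorems are functionals of the path, and so are the conditional laws of their limits. Let $D$ be the density of the law of $\xi$ with respect to that of $Y$. For bounded $U$, write $\E[U\mid\xi]=u(\xi)$. For a statistic $T_n$ and a bounded continuous $h$,
\[
\E[Uh(T_n(\xi))]=\E[D(Y)u(Y)h(T_n(Y))].
\]
As $D(Y)u(Y)$ is integrable, the stable convergences carry over to $\xi$. So do the convergences in probability.

For the second claim, let $\tau_k$ be the first time at which $\int_0^tb_s^2\s^{-2}(\xi_s)\vd s$ reaches $k$. By Girsanov's theorem, $\xi$ solves \eqref{nodrift} up to $\tau_k\wedge1$ under an equivalent measure. Continue it after this time as a driftless diffusion. By uniqueness in law, the resulting process has the law of $Y$. Hence $\PR(\xi\in\mathcal A,\ \tau_k\ge1)=0$ for every null set $\mathcal A$ of the law of $Y$. It remains to let $k\to\infty$.\qed

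\subsection{Proof of Theorem~\ref{T4}: efficiency}

Write $\s=\s_{\theta_0}$ and $v=v_{\theta_0}$. By Girsanov's theorem, $\PR_{\theta_0}$ is equivalent to the law of the solution of \eqref{nodrift}. As in the previous proof, we may therefore work under $\PR$, with no drift. We denote by $p^n$ the density of the observations under $\PR$. The expansion \eqref{expansion} holds without periodicity, by localization, and gives
\begin{equation}\label{Zn}
Z^n=\tfrac12S^n(\dot v)+\op\convsl\Gamma^{1/2}\mathcal N .
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Let $\ve=n^{-1/2}$, $\theta_n=\theta_0+\ve u_n$ and $h_n=(v_{\theta_n}-v)/\ve$. By (P), $h_n$ converges uniformly to the bounded function $h=u^\top\dot v$.

\emph{Step 1: a bound on the square root of the density.} For $x\in\R$ and $w\in\mathbb C$, put
\[
\rho_w(z)=\exp\big(-(v+wh_n)(x+\ve z)\big),\qquad\gamma_w(z)=w\,b(x+\ve z)\rho_w(z).
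\]
There are $\Lambda$ and $r>0$, independent of $x$ and $n$, such that $(\rho_w,\gamma_w)\in\cK$ for $|w|<3r$. Let $q_w=q_w^{n,x}$ be the function given by Lemma~\ref{Lq}. We take $n$ so large that $\ve<r/2$. By scaling, $q_0$ and $q_\ve$ are the conditional densities of $\sqrt n\,\Delta_iY$ given $Y_{i-1,n}=x$, under $\PR$ and under $\PR_{\theta_n}$ respectively.

For almost every $z$, the function $F(w)=q_w(z)$ is nonnegative on $[-2r,2r]$, by (d) and continuity in $w$. By (a), (b) and Cauchy's estimates, $F$ and $|F''|$ are bounded there by $M=Ce^{-c|z|}$. For $|w|\le r$ and $0\le t\le r$ we have
\[
0\le F(w\pm t)\le F(w)\pm tF'(w)+Mt^2/2 .
\]
Where $F(w)>0$, the choice $t=r\sqrt{F(w)/M}$ gives Glaeser's inequality $|F'(w)|\le C\sqrt{MF(w)}$. Thus $\sqrt F$ is Lipschitz on $[-r,r]$ with constant $C\sqrt M$, and
\begin{equation}\label{dom}
\sqrt n\,\big|\sqrt{q_\ve(z)}-\sqrt{q_0(z)}\big|\le Ce^{-c|z|}\quad\text{uniformly in $x$ and $n$.}
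\end{equation}

\emph{Step 2: differentiability in quadratic mean.} Almost every $x$ is a Lebesgue point of $v$, $h$ and $b$. Fix such a point. As $n\to\infty$, the functions $\rho_w$ and $\gamma_w$ converge in $L^1_{\rm loc}$ to constants. By (c), $q_w$ converges in $L^1(\mathrm dz)$ to a function $\varphi_w$, which is holomorphic in $w$ by (b). For real $w$, $\varphi_w$ is the Gaussian density with mean $wb(x)$ and variance $\s^2(x)e^{wh(x)}$. By Cauchy's formula and (a),
\[
\frac{q_\ve-q_0}\ve=\frac1{2\pi\mathrm i}\oint_{|w|=r}\frac{q_w\vd w}{w(w-\ve)}\longrightarrow\partial_w\varphi_w\big|_{w=0}=s(x,\cdot)\,\varphi_0\quad\text{in }L^1(\mathrm dz),
\]
where
\[
s(x,z)=\frac{h(x)}2\Big(\frac{z^2}{\s^2(x)}-1\Big)+\frac{b(x)z}{\s^2(x)} .
\]
Both $q_0$ and $q_\ve$ tend to $\varphi_0>0$ in $L^1(\mathrm dz)$. Dividing by $\sqrt{q_\ve}+\sqrt{q_0}$, we see that $\sqrt n(\sqrt{q_\ve}-\sqrt{q_0})$ tends to $\frac12s(x,\cdot)\sqrt{\varphi_0}$ locally in measure. By \eqref{dom} it does so in $L^2(\mathrm dz)$. Let $j(x)=\int s(x,z)^2\varphi_0(z)\vd z$, so that $j=h^2/2+b^2/\s^2$. Using (a) once more, we obtain for almost every $x$
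\begin{align*}
d_n(x)&:=\int\Big(\sqrt n(\sqrt{q_\ve}-\sqrt{q_0})-\tfrac12s(x,\cdot)\sqrt{q_0}\Big)^2\mathrm dz\longrightarrow0,\\
j_n(x)&:=4n\int(\sqrt{q_\ve}-\sqrt{q_0})^2\vd z\longrightarrow j(x).
\end{align*}
The functions $d_n$ and $j_n$ are uniformly bounded, by (a) and \eqref{dom}. By \eqref{heat},
\[
\E\,\Qn(|f|)\le|f(x_0)|/n+C\int|f(y)|e^{-c|y-x_0|}\vd y
\]
for every $f$. Dominated convergence and Theorem~\ref{T1}(i) now give
\begin{equation}\label{avg}
\E\,\Qn(d_n)\to0,\qquad\Qn(j_n)\convp Q(j).
\end{equation}

\emph{Step 3: expansion of the likelihood.} With $x=Y_{i-1,n}$, $z_i=\sqrt n\,\Delta_iY$ and $z_i'=\s(x)\sqrt n\,\Delta_iW$, we define
\[
\eta_i=\big(q_\ve^{n,x}(z_i)/q_0^{n,x}(z_i)\big)^{1/2}-1,\qquad\chi_i=s(x,z_i').
\]
Then $p^n_{\theta_n}/p^n=\prod_i(1+\eta_i)^2$ a.s., and
\begin{equation}\label{cond}
\E[\eta_i\mid\cF_{(i-1)/n}]=-\frac{j_n(x)}{8n},\qquad
\E\Big[\Big(\eta_i-\frac{s(x,z_i)}{2\sqrt n}\Big)^2\Bigm|\cF_{(i-1)/n}\Big]\le\frac{d_n(x)}n .
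\end{equation}
We have $|s(x,z_i)-\chi_i|\le C|z_i-z_i'|(1+|z_i|+|z_i'|)$, and $z_i,z_i'$ have bounded moments of every order. Moreover
\[
\frac1n\sum_{i=1}^n\E|z_i-z_i'|^4\le C\,\E\int_0^1|\s(Y_s)-\s(Y_\us)|^4\vd s\longrightarrow0,
\]
because \eqref{freeze} extends to bounded non-periodic functions by localization. With \eqref{avg} and \eqref{cond}, this shows that
\[
\sum_{i=1}^n\E\Big(\eta_i-\frac{\chi_i}{2\sqrt n}\Big)^2\longrightarrow0 .
\]
The $\chi_i$ are martingale differences with conditional variances $j(Y_{i-1,n})$ and bounded fourth moments. Hence $n^{-1}\sum_i\chi_i^2\to Q(j)$ and $n^{-1/2}\max_i|\chi_i|\to0$ in probability. Centering the $\eta_i$ with \eqref{cond} and using \eqref{avg}, we deduce that
\[
\sum_i\eta_i=\frac1{2\sqrt n}\sum_i\chi_i-\frac{Q(j)}8+\op,\qquad
\sum_i\eta_i^2=\frac{Q(j)}4+\op,\qquad\max_i|\eta_i|=\op .
\]
Since $2\log(1+\eta)=2\eta-\eta^2+O(|\eta|^3)$, it follows that
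\begin{align*}
\log\frac{p^n_{\theta_n}}{p^n}&=\frac1{\sqrt n}\sum_i\chi_i-\frac{Q(j)}2+\op\\
&=\frac12S^n(h)-\frac14Q(h^2)+\sum_i\frac b\s(Y_{i-1,n})\Delta_iW-\frac12Q\Big(\frac{b^2}{\s^2}\Big)+\op .
\end{align*}
Subtract the same expansion for $u_n=0$. The terms containing $b$ cancel. By \eqref{Zn}, what remains is $u^\top Z^n-\frac12u^\top\Gamma u+\op$.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We have $|V^n(g)|\le\sup|g|\,[Y,Y]^n_1$. So the derivatives of $U^n$ up to order three are bounded on $\Theta$ by $C(1+[Y,Y]_1^n)$, which is tight. By Theorem~\ref{T1}, $U^n(\theta)$ converges in probability to $U(\theta)=Q(e^{v-v_\theta}+v_\theta)$, and the bound on the gradient makes this convergence uniform on $\Theta$. On $\Omega_0$,
\[
U(\theta)-U(\theta_0)=Q\big(e^{v-v_\theta}-1-(v-v_\theta)\big)>0\quad\text{for }\theta\ne\theta_0 .
\]
As $U$ is continuous and $\Theta$ is compact, $\hat\theta^n\to\theta_0$ in probability on $\Omega_0$. By Theorem~\ref{T1} again,
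\[
\nabla^2U^n(\theta_0)=V^n\big((\dot v\dot v^\top-\ddot v)\s^{-2}\big)+\Qn(\ddot v)\convp2\Gamma,
\]
where $\ddot v$ is the Hessian of $v_\theta$ at $\theta_0$. When $\hat\theta^n$ is interior to $\Theta$, Taylor's formula and the bound on the third derivatives give, on $\Omega_0$,
\[
0=\sqrt n\,\nabla U^n(\hat\theta^n)=-2Z^n+(2\Gamma+\op)\sqrt n\,(\hat\theta^n-\theta_0).
\]
Since $\Gamma$ is invertible on $\Omega_0$, the result follows from \eqref{Zn}.
\end{proof}

\end{document}
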